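\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\df}{\delta_{\mathrm{f}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ps}[2]{\langle #1 , #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

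\title{A short proof of the classical limit of the Pauli--Fierz dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jougla and Leopold showed that a state localized at scale $\hbar^{1/2}$ in phase space stays localized at this scale under the Pauli--Fierz evolution, around a solution of the Newton--Maxwell equations. We give a short proof of their theorem under the same assumptions. Completing the square at the classical velocity splits the Hamiltonian into the squared fluctuation of the kinetic momentum, which commutes with itself, and a remainder of first order in the momenta. The estimates for position, field and momentum then follow from one elementary inequality, which also yields the invariance of the domains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Charges and radiation are expected to behave classically when the actions involved are large compared with Planck's constant. For nonrelativistic extended charges this means that the Pauli--Fierz dynamics should reduce to the Newton--Maxwell dynamics as $\hbar\to0$. Both models are described in \cite{Spohn}. Convergence was proved in \cite{Knowles,AFH}, and Jougla and Leopold \cite{JL} obtained the rate $\hbar^{1/2}$ for localized initial states.

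This article gives a simpler proof of the main theorem of \cite{JL}. Apart from standard Fock space calculus, we quote only the two results which make the statement meaningful: the existence of the classical solution and the self-adjointness of the Hamiltonian.

\medskip
\noindent\textbf{Newton--Maxwell equations.}
There are $N$ particles in $\R^3$, each of mass $1/2$ and with a real, even charge distribution $\kappa$. Its unitary Fourier transform $\hat\kappa$ is then real and even too. In Coulomb gauge the field is an element $\alpha$ of $\hh=L^2(\R^3\times\{1,2\})$. We suppress the polarization index $\lambda$, so that $k$ stands for $(k,\lambda)$ and $\int\mathrm{d}k$ includes the sum over $\lambda$. We put $\omega(k)=|k|$ and fix real polarization vectors $\epsilon_1(k),\epsilon_2(k)$ which complete $k/|k|$ to an orthonormal basis.

The $3N$ coordinates of $x=(x_1,\dots,x_N)$ are labelled by $\mu=(j,\ell)$, with $1\le j\le N$ and $1\le\ell\le3$. The coupling functions $G=(G_\mu)$ and the smeared Coulomb energy are
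\begin{equation}\label{eq:G}
G_\mu(x,k)=\frac{\hat\kappa(k)}{\sqrt{2|k|}}\,\epsilon^\ell_\lambda(k)\,e^{-ik\cdot x_j},
\qquad
U(x)=\sum_{j<j'}V(x_j-x_{j'}),\quad V=\kappa*\kappa*|\cdot|^{-1}.
\end{equation}
We write $G_\mu(x)$ for $G_\mu(x,\cdot)\in\hh$ and set
\[
\phi_\alpha(g)=2\re\ps{g}{\alpha},\qquad g\in\hh .
\]
Thus $\phi_\alpha(G_\mu(x))$ is the $\ell$-th component of the smeared vector potential at $x_j$. Given positions $q\in\R^{3N}$ and momenta $p\in\R^{3N}$, the \emph{kinetic momentum} is
\begin{equation}\label{eq:v}
v=p-\phi_\alpha(G(q))\in\R^{3N},
\end{equation}
and the Newton--Maxwell equations are
\begin{equation}\label{eq:NM}
\dot q=2v,\qquad
\dot p_\mu=2\phi_\alpha\big(v\cdot\partial_\mu G(q)\big)-\partial_\mu U(q),\qquad
i\dot\alpha=\omega\alpha-2v\cdot G(q).
\end{equation}
The unknown $u=(q,p,\alpha)$ lies in $X^\sigma=\R^{3N}\oplus\R^{3N}\oplus\hh^\sigma$, where $\hh^\sigma$ has the norm $\norm{(1+\omega^2)^{\sigma/2}\alpha}$.

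\medskip
\noindent\textbf{Pauli--Fierz Hamiltonian.}
Let $\mathfrak F$ be the bosonic Fock space over $\hh$, with vacuum $\Omega$ and annihilation operators $a(g)=\int\overline{g(k)}\,a_k\dd k$. Let $\cN=\mathrm{d}\Gamma(1)$ be the photon number and $\Hf=\mathrm{d}\Gamma(\omega)$ the field energy. The quantum counterpart of $\phi_\alpha$ is
\[
\hat\phi(g)=\hbar^{1/2}\big(a(g)+a^*(g)\big).
\]
On $\HH=L^2(\R^{3N})\otimes\mathfrak F$, the kinetic momentum and the spinless Pauli--Fierz Hamiltonian are
\begin{equation}\label{eq:H}
P=-i\hbar\nabla-\hat\phi(G(x)),\qquad H=P^2+U(x)+\hbar\Hf .
\end{equation}
A state $\Psi_0$ evolves into $\Psi_t=e^{-itH/\hbar}\Psi_0$.

\section{Main results}

Closeness of the photon state to a classical field $\alpha\in\hh$ is measured with the Weyl operator $W(\alpha)=\exp(a^*(\alpha)-a(\alpha))$. It is unitary and preserves $\Dom(\cN^{1/2})$. The sign in the exponent is the one which gives the shift relation used in \cite{JL},
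\begin{equation}\label{eq:shift}
W^*(\alpha)\,a_k\,W(\alpha)=a_k+\alpha(k).
\end{equation}
The hypotheses are those of \cite{JL}.

\begin{assumption}[Charge distribution]\label{ass:kappa}
The function $\kappa$ is real and even, $\sigma\in[1/2,1]$, and both $\omega^{-1}\hat\kappa$ and $\omega^{3/2-\sigma}\hat\kappa$ belong to $L^2(\R^3)$.
\end{assumption}

Under this assumption both dynamics are well defined, by the following known results.

\begin{proposition}[{\cite[Theorem 1.3]{AFH}}]\label{prop:NM}
For every $u_0\in X^\sigma$, the system \eqref{eq:NM} has a unique solution $u\in C(\R;X^\sigma)\cap C^1(\R;X^{\sigma-1})$ with $u(0)=u_0$.
\end{proposition}

\begin{proposition}[\cite{Hiroshima,HH}]\label{prop:sa}
For every $\hbar>0$, the operator $H$ is self-adjoint and bounded below on $\cD=\Dom(-\Delta+\Hf)$. Its form domain is $\cQ=\Dom\big((-\Delta+\Hf)^{1/2}\big)$.
\end{proposition}

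\begin{assumption}[Initial state]\label{ass:init}
Let $u_0=(q_0,p_0,\alpha_0)\in X^\sigma$ and $K>0$. For each $\hbar>0$, the vector $\Psi_0\in\cQ\cap\Dom(\cN^{1/2})\cap\Dom(x)$ is normalized and satisfies
\[
\norm{(x-q_0)\Psi_0}\le K\hbar^{1/2},\quad
\norm{(-i\hbar\nabla-p_0)\Psi_0}\le K\hbar^{1/2},\quad
\norm{\cN^{1/2}W^*(\hbar^{-1/2}\alpha_0)\Psi_0}^2\le K .
\]
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.6]{JL}}]\label{thm:main}
Suppose that Assumptions \ref{ass:kappa} and \ref{ass:init} hold, and let $(q(t),p(t),\alpha_t)$ be the solution of \eqref{eq:NM} starting at $u_0$. There are $C,c>0$, depending only on $N$, $\kappa$, $\sigma$, $\norm{u_0}_{X^\sigma}$ and $K$, such that for all $\hbar>0$ and $t\ge0$
\begin{equation}\label{eq:main}
\begin{split}
\norm{(x-q(t))\Psi_t}&\le Ce^{ct^2}\hbar^{1/2},\\
\norm{(-i\hbar\nabla-p(t))\Psi_t}&\le Ce^{ct^2}\hbar^{1/2},\\
\norm{\cN^{1/2}W^*(\hbar^{-1/2}\alpha_t)\Psi_t}^2&\le Ce^{ct^2}.
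\end{split}
\end{equation}
In particular, $\Psi_t$ stays in $\cQ\cap\Dom(\cN^{1/2})\cap\Dom(x)$.
\end{theorem}

\begin{remark}\label{rem:time}
One more application of H\"older's inequality replaces $t^2$ in \eqref{eq:main} by $t^{2/(3-2\sigma)}$, which is better for $\sigma<1$. This is proved at the end of Subsection \ref{sub:end}.
\end{remark}

\medskip
\noindent\textbf{Comparison with the literature.}
Knowles \cite{Knowles} derived the Newton--Maxwell equations for coherent initial states by Hepp's method \cite{Hepp}. Ammari, Falconi and Hiroshima \cite{AFH} treated general states by means of Wigner measures, without a rate. The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{JL}.

We take from \cite{JL} the plan of a Gr\"onwall estimate for the fluctuations of position, field and \emph{kinetic} momentum. Lemmas \ref{lem:classical} and \ref{lem:fields} below are condensed forms of elementary estimates which also appear there. The three fluctuations have a longer history. Particle variances were used for tracer particles in \cite{DFPP,Cardenas}, and the number of excitations around a coherent state in \cite{RS,LP}. For an external magnetic field, the variance of the kinetic momentum was used by Ben Porat \cite{BP1}, building on \cite{GP1}.

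Our proof differs from that of \cite{JL} in how the growth of the fluctuations is obtained, which is where most of the work lies. Three parts of their argument are no longer needed.
\begin{enumerate}
\item In \cite[Lemma 3.13]{JL} the Hamiltonian is commuted with each component of $P-v$. This produces terms of the form $PPF$, with $F$ the Faraday tensor, and $P[[P,P],P]$. Each has to be given a meaning and shown to contribute nothing, and the remaining magnetic terms have to be regrouped. Once the square is completed as in \eqref{eq:square}, these higher-order terms never arise.
\item In \cite[Subsections 3.3 and 3.4]{JL} the invariance of $\Dom(x)$ and $\Dom(\cN^{1/2})$ is established first, and regularizations are then removed term by term from exact identities. We prove inequalities whose right-hand sides do not contain the regularization. Monotone convergence then gives the estimates and the invariance together.
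\item In \cite[Appendix A]{JL} the field is treated through the generator of the fluctuation dynamics. This requires differentiating Weyl operators and approximating the classical solution by smoother ones. We use only the commutator of $H$ with $a_k$.
\end{enumerate}

Completing the square is an operator form of the way energy conservation enters the modulated energy method, and we claim no novelty for that principle. See \cite{Brenier}, and \cite{GP2,BP2,BP3} for quantum and magnetic versions. The full modulated energy would not serve here, since Assumption \ref{ass:init} does not make the \emph{energy} of the photon excitations small. We therefore apply the principle to the kinetic term alone.

\section{Proof of the main results}

\noindent\textbf{Notation.}
Constants $C$ depend only on the quantities listed in Theorem \ref{thm:main}. Inner products are antilinear in the first argument. For $3N$-tuples of operators, $\ps{A\psi}{B\psi}$ means $\sum_\mu\ps{A_\mu\psi}{B_\mu\psi}$, and $\norm{A\psi}$ is defined accordingly. We often omit the time variable.

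The spaces $\cD$ and $\cQ$ carry their graph norms. By Proposition \ref{prop:sa} and the closed graph theorem, these are equivalent to the graph norm and the form norm of $H$. Hence $e^{-itH/\hbar}$ is a bounded, strongly continuous group on both spaces. The equivalences depend on $\hbar$, but are used only qualitatively.

\subsection{Strategy of the proof}

Put
\[
\Pi(t)=P-v(t),\qquad b_k(t)=\hbar^{1/2}a_k-\alpha_t(k).
\]
If $\psi\in\cQ$, then $\int\omega\norm{a_k\psi}^2\dd k=\norm{\Hf^{1/2}\psi}^2$ is finite, so $b_k\psi\in\HH$ for almost every $k$. As $\Psi_t\in\cQ$, the following quantities are defined, possibly with the value $+\infty$.

\begin{definition}[Fluctuations]
\[
\delta_x(t)=\norm{(x-q(t))\Psi_t},\qquad
\df(t)=\Big(\int\norm{b_k(t)\Psi_t}^2\dd k\Big)^{1/2},\qquad
\delta_P(t)=\norm{\Pi(t)\Psi_t}.
\]
\end{definition}

Since $\alpha_t\in\hh$, the number $\df(t)$ is finite exactly when $\Psi_t\in\Dom(\cN^{1/2})$. In that case \eqref{eq:shift} gives
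\begin{equation}\label{eq:df}
\df(t)=\hbar^{1/2}\norm{\cN^{1/2}W^*(\hbar^{-1/2}\alpha_t)\Psi_t}.
\end{equation}

The delicate quantity is $\delta_P$, because the magnetic force is a product of two fluctuating operators, the velocity and the field. To handle it we write
\begin{equation}\label{eq:square}
H=\Pi^2+D,\qquad D=2v\cdot P-|v|^2+U+\hbar\Hf .
\end{equation}
The observable to be estimated is $\Pi^2$, and it commutes with the first summand. So only $D$ contributes. The commutator $\frac i\hbar[D,\Pi]$ is the Lorentz force on particles moving with the \emph{classical} velocity $2v$. It is affine in the field operators, and can be compared directly with the classical force $\dot v$. This yields the last inequality of the next lemma.

\begin{lemma}[Growth of the fluctuations]\label{lem:growth}
Let $\Lambda(t)=1+\norm{\omega^\sigma\alpha_t}$. The functions $\delta_x,\df,\delta_P$ are measurable and locally bounded on $[0,\infty)$, and
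\begin{align}
\delta_x(t)&\le\delta_x(0)+2\int_0^t\delta_P\dd s,\label{eq:gx}\\
\df(t)&\le\df(0)+C\int_0^t(\delta_x+\delta_P)\dd s,\label{eq:gf}\\
\delta_P(t)&\le\delta_P(0)+C\int_0^t\Lambda\,\big(\delta_x+\df+\hbar^{1/2}\big)\dd s.\label{eq:gP}
\end{align}
\end{lemma}

Subsection \ref{sub:prelim} collects the bounds on the coupling functions and on the classical solution. Subsection \ref{sub:ehrenfest} contains a general inequality, which is applied three times in Subsection \ref{sub:growth} to prove Lemma \ref{lem:growth}. The theorem follows in Subsection \ref{sub:end}.

\subsection{Preliminary estimates}\label{sub:prelim}

By Assumption \ref{ass:kappa}, $\omega^s\hat\kappa\in L^2$ for $-1\le s\le3/2-\sigma$. The Fourier transform $\hat V$ is a multiple of $\omega^{-2}\hat\kappa^2$, so $(1+\omega^2)\hat V\in L^1$. Hence $U$ is $C^2$ and bounded together with its first two derivatives.

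The function $m=(\omega^{-1/2}+\omega^{1/2})|\hat\kappa|$ satisfies
\begin{equation}\label{eq:m}
\omega^{-1/2}m,\quad m,\quad \omega^{1-\sigma}m\ \in\hh .
\end{equation}
We call a function $g(x,k)$ \emph{admissible} if it is $C^1$ in $x$ and
\[
|g(x,k)|\le Cm(k),\qquad|\nabla_xg(x,k)|\le C\omega(k)m(k).
\]
The functions $G_\mu$, $\partial_\nu G_\mu$ and $\omega G_\mu$ are admissible. We also have
\begin{equation}\label{eq:gauge}
\sum_\mu\partial_\mu G_\mu=0,\qquad\im\ps{G_\mu(x)}{G_\nu(x)}=0 .
\end{equation}
The first identity follows from $k\cdot\epsilon_\lambda(k)=0$. For the second, note that $\hat\kappa^2$ and $\sum_\lambda\epsilon^\ell_\lambda\epsilon^{\ell'}_\lambda=\delta_{\ell\ell'}-k_\ell k_{\ell'}/|k|^2$ are even in $k$, while $\sin(k\cdot(x_j-x_{j'}))$ is odd.

Finally, we recall the standard bounds
\begin{equation}\label{eq:fock}
\begin{split}
\norm{\hat\phi(g)\psi}&\le2\hbar^{1/2}\norm{g}\,\norm{(\cN+1)^{1/2}\psi},\\
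\norm{\hat\phi(g)\psi}&\le2\hbar^{1/2}\norm{(1+\omega^{-1/2})g}\,\norm{(\Hf+1)^{1/2}\psi}.
\end{split}
\end{equation}
By the second one and \eqref{eq:m}, $\hat\phi(g(x))$ is bounded from $\cQ$ to $\HH$ for admissible $g$. In particular, so is $P_\mu$.

\begin{lemma}[The classical solution]\label{lem:classical}
Define
\begin{equation}\label{eq:L}
L_\mu(x)=2\sum_\nu v_\nu(t)\,\big(\partial_\mu G_\nu-\partial_\nu G_\mu\big)(x)-i\omega G_\mu(x).
\end{equation}
Then $v$ is $C^1$ and obeys the Lorentz force law
\begin{equation}\label{eq:lorentz}
\dot v=\phi_\alpha(L(q))-\nabla U(q).
\end{equation}
Moreover, $|v(t)|+\norm{\omega^{1/2}\alpha_t}\le C$ and $\Lambda(t)\le C(1+t)$ for $t\ge0$. In particular, $L_\mu$ is admissible uniformly in $t$.
\end{lemma}

\begin{proof}
The equation for $\alpha$ gives
\begin{equation}\label{eq:duhamel}
e^{it\omega}\alpha_t=\alpha_0+\gamma_t,\qquad\gamma_t=2i\int_0^te^{is\omega}\,v(s)\cdot G(q(s))\dd s .
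\end{equation}
The integrand is continuous in $\hh^1$, so $\gamma\in C^1(\R;\hh^1)$. In
\[
\phi_\alpha(G_\mu(q))=2\re\ps{e^{it\omega}G_\mu(q)}{e^{it\omega}\alpha_t}
\]
both arguments are therefore $C^1$ in $\hh$. The derivative of the second one contributes nothing, by \eqref{eq:gauge}. Hence
\[
\frac{\mathrm d}{\mathrm dt}\phi_\alpha(G_\mu(q))=\phi_\alpha\big(i\omega G_\mu(q)+2v\cdot\nabla G_\mu(q)\big),
\]
and subtracting this from $\dot p_\mu$ gives \eqref{eq:lorentz}. Since $v\cdot L=-i\omega\,v\cdot G$, equations \eqref{eq:lorentz} and \eqref{eq:duhamel} imply
\[
\frac{\mathrm d}{\mathrm dt}\big(|v|^2+U(q)\big)=-2\phi_\alpha\big(i\omega\,v\cdot G(q)\big)=-\frac{\mathrm d}{\mathrm dt}\norm{\omega^{1/2}\alpha_t}^2 .
\]
As $U$ is bounded, so are $|v|$ and $\norm{\omega^{1/2}\alpha_t}$. Then $\norm{\gamma_t}_{\hh^1}\le Ct$, which gives the bound on $\Lambda$.
\end{proof}

\begin{lemma}[Quantum and classical fields]\label{lem:fields}
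If $g$ is admissible and $\delta_x(t)$, $\df(t)$ are finite, then
\[
\big\lVert\big(\hat\phi(g(x))-\phi_{\alpha_t}(g(q(t)))\big)\Psi_t\big\rVert\le C\Lambda(t)\big(\delta_x(t)+\df(t)+\hbar^{1/2}\big).
\]
\end{lemma}

\begin{proof}
With $W=W(\hbar^{-1/2}\alpha_t)$, relation \eqref{eq:shift} gives
\[
\hat\phi(g(x))-\phi_\alpha(g(q))=W\hat\phi(g(x))W^*+\phi_\alpha\big(g(x)-g(q)\big).
\]
Applied to $\Psi_t$, the first term has norm at most $C(\df+\hbar^{1/2})$, by \eqref{eq:fock} and \eqref{eq:df}. The second is a function of $x$ bounded in modulus by $C\norm{\omega^{1-\sigma}m}\,\norm{\omega^\sigma\alpha_t}\,|x-q|$.
\end{proof}

\subsection{An Ehrenfest inequality}\label{sub:ehrenfest}

All commutators will be computed on the span $\cC$ of the vectors $\varphi\otimes a^*(g_1)\cdots a^*(g_n)\Omega$, where $n\ge0$, $\varphi\in C_c^\infty(\R^{3N})$, and the $g_i\in\hh$ have bounded support. This is a core for $-\Delta+\Hf$, so it is dense in $\cD$ and in $\cQ$.

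\begin{lemma}\label{lem:ehrenfest}
Let $T_t:\cD\to\HH$ be bounded operators which are $C^1$ in $t$ in the operator norm. Let $Y_t$ and $Z_t$ be bounded operators from $\cQ$ to Hilbert spaces, with $Z_t$ norm continuous in $t$. Suppose that for all $\psi\in\cC$ and $t\ge0$ we have $\ps{\psi}{T_t\psi}=\norm{Y_t\psi}^2$ and
\begin{equation}\label{eq:hyp}
R_t(\psi):=\ps{\psi}{\dot T_t\psi}+\frac2\hbar\im\ps{T_t\psi}{H\psi}\le2\norm{Y_t\psi}\,\norm{Z_t\psi}.
\end{equation}
Then, for every $\psi_0\in\cQ$ and $\psi_t=e^{-itH/\hbar}\psi_0$,
\begin{equation}\label{eq:ehrenfest}
\norm{Y_t\psi_t}\le\norm{Y_0\psi_0}+\int_0^t\norm{Z_s\psi_s}\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Both hypotheses extend from $\cC$ to $\cD$ by continuity. In particular, $T_t$ is symmetric. Let first $\psi_0\in\cD$, so that $\psi_t$ is continuous in $\cD$ and $C^1$ in $\HH$. The function $y(t)=\norm{Y_t\psi_t}^2$ satisfies
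\[
y(s)-y(t)=\ps{\psi_s}{(T_s-T_t)\psi_s}+\re\ps{T_t(\psi_s+\psi_t)}{\psi_s-\psi_t}.
\]
Hence $y$ is $C^1$ and $\dot y(t)=R_t(\psi_t)$. By \eqref{eq:hyp}, $\frac{\mathrm d}{\mathrm dt}(y+\eta)^{1/2}\le\norm{Z_t\psi_t}$ for every $\eta>0$. Integrating and letting $\eta\to0$ gives \eqref{eq:ehrenfest}. Both sides of \eqref{eq:ehrenfest} are continuous in $\psi_0\in\cQ$, so the general case follows by density.
\end{proof}

\subsection{Growth of the fluctuations}\label{sub:growth}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
The function $\delta_P$ is finite and continuous, because $\Psi_t$ is continuous in $\cQ$. We prove the three inequalities in the stated order, so that each right-hand side is already known to be finite.

\medskip
\noindent\textbf{Position.}
For $\varepsilon>0$ let $f(y)=|y|^2/(1+\varepsilon|y|^2)$. This function is bounded with bounded derivatives, and $|\nabla f|\le2f^{1/2}$. Take $T_t=f(x-q(t))$ and $Y_t=T_t^{1/2}$. The operator $T_t$ commutes with $U+\hbar\Hf$, and $[P,T_t]=-i\hbar\nabla f$. So for $\psi\in\cC$,
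\[
R_t(\psi)=-2\ps{(\nabla f)\psi}{v\psi}+\frac2\hbar\im\ps{PT_t\psi}{P\psi}
=2\re\ps{(\nabla f)\psi}{\Pi\psi}\le4\norm{Y_t\psi}\,\norm{\Pi\psi}.
\]
Lemma \ref{lem:ehrenfest} with $Z_t=2\Pi(t)$ gives $\norm{Y_t\Psi_t}\le\delta_x(0)+2\int_0^t\delta_P\dd s$. As $\varepsilon\downarrow0$, the continuous functions $\norm{Y_t\Psi_t}$ increase to $\delta_x(t)$. Thus $\delta_x$ is measurable, satisfies \eqref{eq:gx}, and is locally bounded.

\medskip
\noindent\textbf{Field.}
Let $\chi$ be the indicator function of $\{\varepsilon\le|k|\le1/\varepsilon\}$. Define $Y_t,Z_t:\cQ\to L^2(\mathrm dk;\HH)$ and $T_t$ by
\begin{gather*}
(Y_t\psi)(k)=\chi(k)\,b_k\psi,\qquad
(Z_t\psi)(k)=2\big(G(x,k)\cdot P-G(q,k)\cdot v\big)\psi,\\
T_t=\int\chi\,b_k^*b_k\dd k=\hbar\,\mathrm d\Gamma(\chi)-\hat\phi(\chi\alpha_t)+\norm{\chi\alpha_t}^2 .
\end{gather*}
They have the regularity required in Lemma \ref{lem:ehrenfest}, since $\chi\le\omega/\varepsilon$, the map $t\mapsto\chi\alpha_t$ is $C^1$ in $\hh$, and $t\mapsto G(q)\cdot v$ is continuous in $\hh$.

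Let $\psi\in\cC$. Both $\psi$ and $H\psi$ contain finitely many photons, so
\[
\ps{T_t\psi}{H\psi}=\int\chi\,\ps{b_k\psi}{b_kH\psi}\dd k,\qquad
\ps{\psi}{\dot T_t\psi}=-2\im\int\chi\,\ps{b_k\psi}{i\dot\alpha(k)\psi}\dd k .
\]
From $[a_k,\Hf]=\omega a_k$, $[b_k,P_\mu]=-\hbar G_\mu(x,k)$ and \eqref{eq:gauge} we get the usual pull-through formula
\[
b_kH\psi=Hb_k\psi+\hbar\big(\omega\hbar^{1/2}a_k-2G(x,k)\cdot P\big)\psi\qquad\text{for a.e. }k .
\]
Together with $i\dot\alpha=\omega\alpha-2G(q)\cdot v$, this gives
\[
R_t(\psi)=2\im\int\chi\,\big\langle b_k\psi,\ (\hbar^{-1}H+\omega)\,b_k\psi-(Z_t\psi)(k)\big\rangle\dd k .
\]
The expectation of $\hbar^{-1}H+\omega$ in the vector $b_k\psi\in\cC$ is real, so \eqref{eq:hyp} holds. Moreover,
\[
(Z_t\psi)(k)=2G(x,k)\cdot\Pi\psi+2\big(G(x,k)-G(q,k)\big)\cdot v\,\psi .
\]
Since $|G|+|\nabla_xG|\le Cm$ and $|v|\le C$, we find $\norm{Z_t\Psi_t}\le C(\delta_P+\delta_x)$. Now apply Lemma \ref{lem:ehrenfest} and let $\varepsilon\downarrow0$. The continuous functions $\norm{Y_t\Psi_t}$ increase to $\df(t)$. Thus $\df$ is measurable, satisfies \eqref{eq:gf}, and is locally bounded.

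\medskip
\noindent\textbf{Kinetic momentum.}
Take $Y_t=\Pi(t)$ and $T_t=\Pi(t)^2=H-D$, with $D$ as in \eqref{eq:square}. The operators $H$, $P_\mu$, $U$ and $\Hf$ are bounded from $\cD$ to $\HH$, and $v$ is $C^1$. So $T_t$ has the required regularity.

The operators $P_\mu$, $U$ and $\Hf$ are symmetric on the space of vectors in $\Dom(\nabla)\cap\Dom(\Hf)$ with finitely many photons. They map $\cC$ into this space, because $\partial_\nu G_\mu(x)$ and $\omega G_\mu(x)$ are bounded in $\hh$ and $\nabla U$ is bounded. Hence any product of two of them is defined on $\cC$. There the canonical commutation relations and \eqref{eq:gauge} give
\[
\frac i\hbar[P_\nu,P_\mu]=\hat\phi(\partial_\mu G_\nu-\partial_\nu G_\mu),\qquad
\frac i\hbar[\hbar\Hf,P_\mu]=\hat\phi(-i\omega G_\mu),\qquad
\frac i\hbar[U,P_\mu]=-\partial_\mu U .
\]
In view of \eqref{eq:L}, these add up to
\[
\frac i\hbar[D,\Pi]=\hat\phi(L(x))-\nabla U(x).
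\]
Let $\psi\in\cC$. The numbers $\ps{\Pi^2\psi}{\Pi^2\psi}$ and $\ps{\Pi_\mu\psi}{D\Pi_\mu\psi}$ are real, so
\[
\im\ps{\Pi^2\psi}{H\psi}=\im\ps{\Pi^2\psi}{D\psi}=\im\ps{\Pi\psi}{[\Pi,D]\psi}=\re\ps{\Pi\psi}{i[D,\Pi]\psi}.
\]
Since $\dot T_t=-2\dot v\cdot\Pi$, the force law \eqref{eq:lorentz} yields $R_t(\psi)=2\re\ps{\Pi\psi}{Z_t\psi}$, where
\[
Z_t=\big(\hat\phi(L(x))-\phi_\alpha(L(q))\big)-\big(\nabla U(x)-\nabla U(q)\big).
\]
This operator is bounded on $\cQ$. It is affine in $(v(t),\dot v(t))$ and therefore norm continuous in $t$. So Lemma \ref{lem:ehrenfest} applies. Finally, $L_\mu$ is admissible uniformly in $t$ and $\nabla U$ is Lipschitz, so Lemma \ref{lem:fields} gives
\[
\norm{Z_t\Psi_t}\le C\Lambda\,\big(\delta_x+\df+\hbar^{1/2}\big).
\]
This proves \eqref{eq:gP}.
\end{proof}

\subsection{Proof of the main results}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
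Let $\delta=\delta_x+\df+\delta_P+\hbar^{1/2}$. By Lemma \ref{lem:growth} and Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
\delta(t)\le\delta(0)\exp\Big(C\int_0^t\Lambda(s)\dd s\Big).
\end{equation}
By \eqref{eq:v} and \eqref{eq:H}, $(-i\hbar\nabla-p)-\Pi=\hat\phi(G(x))-\phi_\alpha(G(q))$. Lemma \ref{lem:fields} therefore gives
\begin{equation}\label{eq:convert}
\big|\,\norm{(-i\hbar\nabla-p(t))\Psi_t}-\delta_P(t)\,\big|\le C\Lambda(t)\big(\delta_x(t)+\df(t)+\hbar^{1/2}\big).
\end{equation}
At $t=0$, this inequality, \eqref{eq:df} and Assumption \ref{ass:init} show that $\delta(0)\le C\hbar^{1/2}$. Since $\Lambda(t)\le C(1+t)$, we obtain $\delta(t)\le Ce^{ct^2}\hbar^{1/2}$ from \eqref{eq:gronwall}. This contains the first bound in \eqref{eq:main} and, by \eqref{eq:df}, the third. The second follows from \eqref{eq:convert}, after enlarging $C$ and $c$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:time}]
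Let $\gamma_t$ be as in \eqref{eq:duhamel}. Lemma \ref{lem:classical} gives $\norm{\omega^{1/2}\gamma_t}\le C$, and the bound $\omega^{2-\sigma}|G|\le C\omega^{1-\sigma}m$ gives $\norm{\omega^{2-\sigma}\gamma_t}\le Ct$. With $\theta=(2\sigma-1)/(3-2\sigma)\in[0,1]$ we have $\sigma=(1-\theta)/2+\theta(2-\sigma)$. H\"older's inequality then yields $\norm{\omega^\sigma\gamma_t}\le Ct^\theta$, so $\Lambda(t)\le C(1+t)^\theta$. Insert this in \eqref{eq:gronwall} and \eqref{eq:convert}, and note that $1+\theta=2/(3-2\sigma)$.
\end{proof}

\end{document}
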